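\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\begin{document}

\begin{center}
\textbf{\large Transience and diffusivity of balanced multi-excited random walks}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} The axes of $\Z^d$ are divided into $m\ge3$ groups. On its $k$-th visit to a site, a walker makes a simple random walk step along the $k$-th group; from the $m$-th visit on, it uses the last group. Benjamini, Kozma and Schapira proposed these walks in 2011 and pointed out that even the case of one axis per group, in very high dimension, seems nontrivial. We prove that, for all group sizes, the walk is almost surely transient, its range grows linearly, and it converges under diffusive scaling to a non-degenerate Brownian motion.

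\section{Introduction}
\subsection{Motivations}

The balanced excited random walks of Benjamini, Kozma and Schapira \cite{BKS} are martingales whose available directions depend on their own past. The martingale property does not determine their type: Peres, Popov and Sousi \cite{PPS} built a recurrent walk in dimension three that chooses adaptively among three centred laws. The walks of \cite{BKS} have the further difficulty that each step law is degenerate.

With two laws, one for first visits and one for later visits, transience is now known in every dimension $d\ge3$. This is the work of \cite{BKS}, of Peres, Schapira and Sousi \cite{PSS}, and of Peres and Qin \cite{PQ}; see Theorem \ref{thm:old}. Variants in which the two laws share some axes are treated in \cite{CPR,Qin}, and the planar walk in \cite{AHR}.

The paper \cite{BKS} also proposes the multi-excited walks $M(d_1,\dots,d_m)$, and singles out $M(2,1,1)$ and $M(1,\dots,1)$. To our knowledge the type of both has remained open. In the second walk, the coordinates are one-dimensional random walks run by interdependent clocks, and none of them is transient or nearly so. We determine the type of all the multi-excited walks.

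We borrow the idea of a skeleton from Campanino and Petritis \cite{CP}, who study lattices with one-way lines. They remove from the path its runs along the lines, and express the effect of these runs through the occupation measure of the remaining skeleton. The order of the steps then plays no role, and sufficiently sparse defects leave the type unchanged. Our argument has a similar outline: the runs are the steps along the last group of axes, and the defects are the visits to sites discovered long ago. Forgetting the order of the steps reveals an ellipticity that no single step possesses: in the occupation measure, first and second visits are comparable. Fourier analysis turns this into a bound on the duration of the runs, from which we deduce that the density of defects decays as a power of their age.

\subsection{Notation and definitions}

Fix positive integers $d_1,\dots,d_m$ with sum $d$. Split $\{1,\dots,d\}$ into consecutive groups $K_1,\dots,K_m$ of these sizes. Intervals of time are sets of integers.

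\begin{defi}
Given a path $(X_t)$ in $\Z^d$, the \textbf{rank} of time $t$ is $\min(m,\#\{i\le t:X_i=X_t\})$. The walk $M(d_1,\dots,d_m)$ starts at $X_0=0$. At a time of rank $k$, its step is uniform on $\{\pm e_l:l\in K_k\}$, conditionally on the past.
\end{defi}

We write $N_k(I)$ for the number of times of rank $k$ in an interval $I$. Thus $N_1([0,n))$ is the number of sites visited before time $n$. The walk is \textbf{transient} if $|X_n|\to\infty$ almost surely.

\begin{theo}[\cite{BKS,PSS,PQ}, respectively]\label{thm:old}
The walks $M(2,2)$, $M(1,2)$ and $M(2,1)$ are transient.
\end{theo}

This theorem is not used below.

\subsection{Results}

\begin{theo}\label{thm:main}
Let $m\ge3$ and $d_1,\dots,d_m\ge1$. There are constants $\rho_1,\dots,\rho_m>0$ such that the walk $M(d_1,\dots,d_m)$ has the following properties.
\begin{enumerate}
\item Almost surely, $N_k([0,n))/n\to\rho_k$ for every $k$.
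\item The process $(X_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in law to a Brownian motion with diagonal covariance $\Sigma$, where $\Sigma_{ll}=\rho_k/d_k$ for $l\in K_k$.
\item The walk is transient. More precisely, for every $\varepsilon>0$, almost surely $|X_n|\ge n^{1/2-\varepsilon}$ for all large $n$.
\end{enumerate}
\end{theo}

\begin{rema}
The theorem covers both examples of \cite{BKS}, including $M(1,1,1)$ on $\Z^3$. Together with Theorem \ref{thm:old} and the elementary cases noted in \cite{BKS}, it shows that every walk $M(d_1,\dots,d_m)$ in dimension $d\ge3$ is transient.
\end{rema}

\begin{rema}
Three further ideas are borrowed. Lemma \ref{lem:return} is a form of the Aleksandrov--Krylov estimate, used for balanced environments by Lawler \cite{Law}. Proposition \ref{pro:occupation} adapts to a random occupation measure the perturbation argument of planar elliptic theory, for which see \cite{AIM}. Proposition \ref{pro:unique} decouples past and future at cut times, as in \cite{BSZ}; our cut times are points of increase \cite{Per} of a one-dimensional walk.
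\end{rema}

\section{Technical preliminaries}

From now on $m\ge3$. Unless stated otherwise, positive constants $c,C$ depend only on $d_1,\dots,d_m$.

Let $\omega_t=(\xi_t,\upsilon_t^1,\dots,\upsilon_t^m)$ be i.i.d., with independent components, where $\xi_t$ is uniform on $\{-1,1\}$ and $\upsilon_t^k$ is uniform on $K_k$. We realise the walk by
\begin{equation}\label{eq:rule}
X_{t+1}-X_t=\xi_t\,e_{\upsilon_t^k}\qquad\text{when $t$ has rank $k$.}
\end{equation}
Put $\F_t=\sigma(\omega_i:i<t)$, trivial for $t\le0$. Let $\pi_l(t)$ be the conditional probability, given $\F_t$, of using axis $l$ at time $t$. With $\delta_l^2f(x)=f(x+e_l)+f(x-e_l)-2f(x)$, the \textbf{drift} of $f(X_t)$ is
\[\E[f(X_{t+1})-f(X_t)\mid\F_t]=\tfrac12\sum_l\pi_l(t)\,\delta_l^2f(X_t).\]
The sum $S_t$ of the coordinates of $X_t$ is a simple random walk with steps $\xi_t$.

A \textbf{fibre} is a set of sites obtained by fixing all coordinates outside $K_m$. Times of rank less than $m$ are called \textbf{active}. The active steps form the skeleton of the walk, and they are exactly the steps that change the fibre. Each site is left at most once with each active rank.

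\begin{lemm}\label{lem:basic}
Conditionally on $\F_t$, the following hold.
\begin{enumerate}
\item The probability that $\max_{i\le s}|X_{t+i}-X_t|\ge r$ is at most $s/r^2$.
\item The probability that $[t,t+s)$ contains no time of rank $m$ is at most $Ce^{-cs}$.
\item Let $T\ge2$. With probability at least $1-1/T$, for every $\ell\ge1$, each stretch of consecutive times of rank $m$ in $[t,t+T)$ that occupies at most $\ell$ sites has length at most $C\ell^2\log T$.
\end{enumerate}
\end{lemm}

\begin{proof}
Both $X_t$ and $|X_t|^2-t$ are martingales, so 1 is Doob's inequality. For 2, whichever axis is used, one of the two signs keeps the walk in the cube $X_t+\{0,1\}^d$. Among $m2^d$ times spent in this cube, one has rank $m$. For 3, a simple random walk visits more than $\ell$ sites in $\ell^2$ steps with probability at least $c$. Iterate this, and take a union bound over the starting time and $\ell\le T$.
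\end{proof}

\begin{theo}[Ba\~nuelos and Bogdan {\cite[Theorem 1]{BB}}]
Let $\nu\ne0$ be a symmetric L\'evy measure on $\R^2$, and let $\phi$ be even with $|\phi|\le1$. For $2\le p<\infty$, the Fourier multiplier
\[\theta\longmapsto\frac{\int(1-\cos\theta\cdot z)\phi(z)\,\nu(dz)}{\int(1-\cos\theta\cdot z)\,\nu(dz)}\]
has norm at most $p-1$ on $L^p(\R^2)$.
\end{theo}

For $b_1,b_2>0$, consider the operators $\cL^\pm=b_1\delta_1^2\pm b_2\delta_2^2$ on $\Z^2$. Let $\mathcal R$ be the operator whose symbol is that of $\cL^-$ divided by that of $\cL^+$. Take $\nu$ supported on $\{\pm e_1,\pm e_2\}$ and $\phi=\pm1$, and apply the theorem to functions constant on unit squares. This gives
\begin{equation}\label{eq:riesz}
\|\mathcal Rf\|_p\le(p-1)\|f\|_p,\qquad f\in\ell^1(\Z^2).
\end{equation}

\begin{defi}
Let $s,r\ge1$ and $\theta>0$. Time $t$ is \textbf{$(s,\theta,r)$-mixed} if $|X_i-X_t|\le r$ for $t\le i\le t+s$, and three distinct axes $l$ satisfy $\sum_{i\in[t,t+s)}\pi_l(i)\ge\theta s$.
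\end{defi}

The next lemma uses only that the steps are nearest-neighbour and conditionally symmetric.

\begin{lemm}\label{lem:return}
Let $M\ge\max(s,r^2)$ be an integer. Count the $(s,\theta,r)$-mixed times $t\in[t_1,t_1+M)$ such that $|X_t-X_i|\le r$ for some $i\in[t-2M,t-M)$. Conditionally on $\F_{t_1-2M}$, their expected number is at most
\[C\theta^{-1}M\,(r^2/M)^{1/6}.\]
\end{lemm}

\begin{proof}
We may fix the three axes. Write $\bar X$ for the projection of $X$ on them. Follow the path during $[t_1-2M,t_1]$, starting from time $0$ if necessary. Mark its initial position, and then each position at distance at least $r$ from the previous mark. The projections of the marks form an $\F_{t_1}$-measurable set $A\subset\Z^3$. By optional stopping, $|A|$ has conditional expectation at most $1+2M/r^2$.

Choose $P\subset\Z^3$ with $2|A|$ points, all of norm at most $C|A|^{1/3}$. Among the two-to-one maps $q\mapsto x_q$ from $P$ onto $A$, take one that maximises $\sum_q q\cdot x_q$. The pairs $(x_q,q)$ are then cyclically monotone. By \cite[Theorem 24.8]{Roc}, there is a convex function $u$ having $q$ as a subgradient at $x_q$ for every $q$. Replace $u$ by the maximum of these supporting affine functions. Then $u$ is $C|A|^{1/3}$-Lipschitz, and at each $x\in A$ it has two subgradients at distance at least $1$.

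Put $u_h(x)=\E u(x+hZ)$, where $Z$ is a standard Gaussian vector. For $x\in A$, the function $h\mapsto u_h(x)$ is convex and is at least $u(x)+h/\sqrt{2\pi}$. Its derivative is $h\Delta u_h(x)$. Hence $\partial_l^2u_r(x)\ge c/r$ for some $l=l(x)$. Now $\partial_l^2u$ is a positive measure. If $|y-x|\le4r$, the Gaussian density of width $2r$ centred at $y$ dominates a constant multiple of the one of width $r$ centred at $x$. Therefore $\varphi=u_{2r}$ satisfies $\partial_l^2\varphi\ge c/r$ on the ball of radius $4r$ around $x$.

The drift of $\varphi(\bar X_i)$ is nonnegative for $i\ge t_1$. If $t$ is counted, $\bar X$ stays within $3r$ of one point of $A$ during $[t,t+s)$, so the drift accumulated there is at least $c\theta s/r$. Each time lies in at most $s$ such intervals. The count is thus at most $Cr/\theta$ times the total drift on $[t_1,t_1+2M)$. Given $\F_{t_1}$, this total has expectation
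\[\E[\varphi(\bar X_{t_1+2M})-\varphi(\bar X_{t_1})\mid\F_{t_1}]\le C|A|^{1/3}\sqrt M.\]
Jensen's inequality completes the proof.
\end{proof}

\section{Proof of the sparsity of defects}

Let $Y_t\in\Z^2$ consist of the first two coordinates of $X_t$. Since $m\ge3$, it is constant on fibres. For an interval $W=[t_0,t_0+T)$, define the \textbf{occupation measure}
\[L_W(y)=\#\{t\in W:\ t\text{ has rank $1$ or $2$},\ Y_t=y\}.\]
Let $D_W(y)\le L_W(y)$ count those of these times for which $X_t$ or $X_{t+1}$ was first visited before $t_0$. They are the \textbf{defects} of $W$.

A fibre with $\ell$ visited sites can detain the walk for about $\ell^3$ steps. We therefore need a moment of $L_W$ of order greater than three.

\begin{prop}\label{pro:occupation}
For $3\le p\le3.2$ and $T\ge2$,
\[\E[\|L_W\|_p^p\mid\F_{t_0}]\le CT\log^pT+C\,\E[\|D_W\|_p^p\mid\F_{t_0}].\]
\end{prop}

\begin{proof}
All expectations are conditional on $\F_{t_0}$, and we omit the index $W$. Write $L=\alpha+\beta$, where $\alpha$ counts rank $1$ and $\beta$ counts rank $2$. A site whose second visit occurs in $W$ either was first visited in $W$ or produces a defect. Hence
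\begin{equation}\label{eq:pair1}
\beta\le\alpha+D.
\end{equation}
If $d_1\ge2$, the values of $Y$ at successive times of rank $1$ form a possibly lazy planar simple random walk. Its number of visits in $T$ steps to a point, once that point is reached, is dominated by a geometric variable of mean $C\log T$. Thus $\E\|\alpha\|_p^p\le CT\log^pT$, and we are done. Assume henceforth that $d_1=1$.

\emph{Step 1: first and second visits are comparable.} Let $\kappa(y)=0.98^{|y_1|}\one_{\{y_2=0\}}$ and $\tilde f=\kappa*f$. Let $\kappa_*$ be the translate of $\kappa$ centred at $Y_{t_0+T-1}$; it accounts for the last time of $W$. Split $\alpha=F+O$, where $F$ counts the times $t$ of rank $1$ such that $t+1$ also has rank $1$.

After such a time $t$, the event $X_{t+2}=X_t$ has conditional probability $1/2$. Consequently
\[\mathcal M_1(v)=\sum_{t\text{ counted by }F}\kappa(v-Y_t)\bigl(1-2\cdot\one_{\{X_{t+2}=X_t\}}\bigr)\]
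is a sum of martingale differences. When $X_{t+2}=X_t$, the time $t+1$ is counted by $O$, unless it lies outside $W$. This gives
\[\tilde F\le\frac2{0.98}\tilde O+\mathcal M_1+C\kappa_*.\]
If $t$ is counted by $O$, the second visit to $X_{t+1}$ occurs by time $t+1$. It occurs in $W$, unless $t$ is a defect or the last time of $W$. A site is entered at most twice by a step of rank $1$, once from each side. Therefore
\[\tilde O\le\frac2{0.98}\tilde\beta+\tilde D+\kappa_*.\]
Since $(1+2/0.98)(2/0.98)<25/4$, we obtain
\begin{equation}\label{eq:pair2}
\tilde\alpha\le\tfrac{25}4\tilde\beta+C(\tilde D+|\mathcal M_1|+\kappa_*).
\end{equation}
Define $U,V$ by $\tilde\alpha=\frac52(U+V)$ and $\tilde\beta=U-V$. Then $L\le5U$ and $\|U\|_1+\|V\|_1\le CT$. Inequalities \eqref{eq:pair1} and \eqref{eq:pair2} give
\begin{equation}\label{eq:cone}
|V|\le\tfrac37U+C(\tilde D+|\mathcal M_1|+\kappa_*).
\end{equation}

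\emph{Step 2: an equation for the occupation measure.} Take $\cL^\pm=\frac54\delta_1^2\pm\frac1{2d_2}\delta_2^2$. Let $G$ be the kernel of $(T^{-1}-\cL^+)^{-1}$, and let $H=\kappa*G$. The heat kernel of $\cL^+$ at time $t$ has mass one and is bounded by $C/(1+t)$. Integration in time gives $\|G\|_p\le CT^{1/p}$ and $G(0)\le C\log T$. Since $\langle G,-\cL^+G\rangle\le G(0)$, the function
\[g(y)=\max_{|e|=1}|H(y+e)-H(y)|^2\]
satisfies $\|g\|_1\le C\log T$.

The total drift of $H(v-Y_t)$ on $W$ depends only on the occupation measures. It equals
\[H*\Bigl(\tfrac12\delta_1^2\alpha+\tfrac1{2d_2}\delta_2^2\beta\Bigr)(v)=G*(\cL^+U+\cL^-V)(v).\]
Let $\mathcal M_2(v)$ be the corresponding martingale part. Using $G*\cL^+f=T^{-1}G*f-f$ and $\cL^-=\mathcal R\cL^+$, we find
\[U=-\mathcal RV+T^{-1}\bigl(G*U+\mathcal R(G*V)\bigr)+\mathcal M_2+H(\cdot-Y_{t_0})-H(\cdot-Y_{t_0+T}).\]
By \eqref{eq:riesz} and Young's inequality,
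\[\|U\|_p\le(p-1)\|V\|_p+\|\mathcal M_2\|_p+CT^{1/p}.\]
Insert \eqref{eq:cone}. As $\frac37(p-1)\le\frac{33}{35}<1$, the term in $U$ can be absorbed, and
\begin{equation}\label{eq:absorb}
\|L\|_p\le C\bigl(\|D\|_p+\|\mathcal M_1\|_p+\|\mathcal M_2\|_p+T^{1/p}\bigr).
\end{equation}

\emph{Step 3: the martingale terms.} The quadratic variations of $\mathcal M_1(v)$ and $\mathcal M_2(v)$ are at most $\kappa*L(v)$ and $4g*L(v)$. The support of $L$ has at most $T$ points. The inequalities of Burkholder, Young and Cauchy--Schwarz therefore give
\[\E\|\mathcal M_i\|_p^p\le C(\log T)^{p/2}\,\E\|L\|_{p/2}^{p/2}\le C\bigl(T\log^pT\cdot\E\|L\|_p^p\bigr)^{1/2}.\]
Substituting in \eqref{eq:absorb} proves the claim, since $\E\|L\|_p^p$ is finite.
\end{proof}

Let $\tau(t)$ be the time at which the walk entered its current fibre, that is, the least $i\le t$ such that all times in $[i,t)$ have rank $m$. The \textbf{age} of $t$ is
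\[a(t)=t-\min\{i:\ X_i\in\{X_{\tau(t)},\dots,X_t\}\}.\]
In particular, all earlier visits to $X_t$ occur in $[t-a(t),t)$.

Put $M_j=2^{2^j}$, so that $M_{j+1}=M_j^2$. Let $I$ be a dyadic interval of length $w\ge2$, meaning that $w$ is a power of two and the left endpoint of $I$ is a multiple of $w$. Write $\E_I$ and $\P_I$ for conditioning on the past up to that endpoint. The \textbf{$j$-blocks} are the dyadic subintervals of $I$ of length $\min(M_j,w)$. Define
\begin{gather*}
\sigma_j=\frac1w\,\E_I\#\{t\in I:a(t)>M_j\},\\
\Lambda_j(p)=\frac1w\,\E_I\sum_W\|L_W\|_p^p,\qquad
\Delta_j(p)=\frac1w\,\E_I\sum_W\|D_W\|_p^p,
\end{gather*}
where the sums run over $j$-blocks. Proposition \ref{pro:occupation} gives a constant $C_1$ such that
\begin{equation}\label{eq:r1}
\Lambda_j(p)\le C_1\bigl(\log^4M_j+\Delta_j(p)\bigr).
\end{equation}

\begin{lemm}\label{lem:recursion}
Suppose that $I=[0,w)$ or that $M_{j+3}\le w$. For $j$ larger than a constant and $p,p'\in[3.1,3.2]$,
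\begin{align}
\Delta_{j+2}(p)&\le\bigl(2\sigma_{j+1}+3/M_{j+1}\bigr)^{b}\,\Lambda_{j+3}(p')^{1-b}
\quad\text{if }p<p',\ b=\frac{p'-p}{p'-1},\label{eq:r2}\\
\sigma_j&\le C\sigma_{j+1}+CM_j^{-1/4000}\bigl(1+\Lambda_{j+3}(p)\bigr).\label{eq:r3}
\end{align}
\end{lemm}

\begin{proof}
Below, the \emph{density} of a random set of times is $1/w$ times the $\E_I$-expectation of its cardinality in $I$.

If $w<M_{j+2}$, the only $(j+2)$-block starts at $0$ and has no defect. Otherwise, a defect $t$ of a $(j+2)$-block is among its first $M_{j+1}$ times, or one of $a(t),a(t+1)$ exceeds $M_{j+1}$. Defects therefore have density at most $2\sigma_{j+1}+3/M_{j+1}$. Moreover, the sum of $D_W^{p'}$ over the $(j+2)$-blocks inside a $(j+3)$-block $W'$ is at most $L_{W'}^{p'}$. H\"older's inequality gives \eqref{eq:r2}.

For \eqref{eq:r3} we may assume $M_j<w$, since otherwise $\sigma_j=0$. Put $s=M_j^{1/16}$ and $h=s^{1/20}$. In the rest of the proof, blocks are $(j+3)$-blocks, of length $T\in[M_j,M_j^8]$.

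\emph{Step 1: most times are spent in thin fibres.} A time $t$ in a block $W=[t_0,t_0+T)$ is \emph{inner} if $t-a(t)\ge t_0$. All times are inner if $t_0=0$. In every case, non-inner times have density at most $\sigma_{j+1}+M_{j+1}/M_{j+3}$.

For a fibre $f$, let $\ell_W(f)$ be the number of its sites first visited in $W$. The inner times spent in $f$ form initial stretches of sojourns in $f$, and these stretches use only those $\ell_W(f)$ sites. Each site is entered by at most $2d$ active steps, so there are at most $3d\,\ell_W(f)$ stretches. In each of them, all times but possibly the last have rank $m$. Hence, if $W$ satisfies the event of Lemma \ref{lem:basic}(3),
\begin{equation}\label{eq:cube}
\#\{\text{inner times of $W$ spent in }f\}\le C\ell_W(f)^3\log M_j.
\end{equation}

Call $t$ \emph{light} if it is inner, its block satisfies that event, and its fibre has $\ell_W(f)\le h$. We have
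\[\sum_{f:\,\ell_W(f)>h}\ell_W(f)^3\le h^{-1/10}\sum_f\ell_W(f)^p\le h^{-1/10}\|L_W\|_p^p.\]
Since $h^{-1/10}=M_j^{-1/3200}$, the times that are not light have density at most
\[\eta:=\sigma_{j+1}+2/M_j+CM_j^{-1/4000}\Lambda_{j+3}(p).\]

\emph{Step 2: most times are mixed.} Call $t$ \emph{good} if $[t,t+s)$ contains a time of rank $m$ and steps along two distinct axes outside $K_m$. A good time is $(s,1/(ds),s)$-mixed.

Except for a set of $t$ of density $2\eta+s/T$, the interval $[t,t+s)$ lies in one block and at least half of its times are light. By \eqref{eq:cube}, the walk then meets at least $cs/(h^3\log M_j)\ge s^{4/5}$ fibres during that interval. If all its active steps were along one axis, that coordinate would take at least $s^{4/5}$ values. By Lemma \ref{lem:basic}(1), this has probability at most $Cs^{-3/5}$. Using also Lemma \ref{lem:basic}(2), the times that are not good have density at most $2\eta+Cs^{-3/5}$.

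\emph{Step 3: mixed times are seldom near the distant past.} Suppose that $M_j<a(t)\le M_{j+1}$ and that $t-s$ is good. Then $\tau(t)>t-s$. Hence $X_{t-s}$ is within distance $s$ of $X_{t-a(t)}$, and the difference of these two times belongs to $(M_j/2,M_{j+1}]$.

Apply Lemma \ref{lem:return} with $r=s$ and $\theta=1/(ds)$, for the powers of two $M\in[M_j/2,M_{j+1}/2]$, partitioning $I$ into intervals of length $M$. If $I=[0,w)$, only $M<w$ is needed. In the other case, discard the first $M_{j+1}$ times of $I$, so that the conditioning in that lemma occurs within $I$. The times $t$ in question have density at most
\[C\sum_M s\,(s^2/M)^{1/6}+M_{j+1}/M_{j+3}+s/w\le CM_j^{-1/12}.\]
Adding $\sigma_{j+1}$ and the bound of Step 2 proves \eqref{eq:r3}.
\end{proof}

For $n$ a large power of two, let $J=J(n)$ be the largest integer with $M_{J+2}\le n^{1/2}$. Then $M_J>n^{1/16}$. Given $\gamma>0$, let $w$ be the power of two in $[n^{1-\gamma},2n^{1-\gamma})$.

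\begin{prop}\label{pro:sparse}
There are positive constants $c_2,\gamma_0,j_0$ with the following property. Call a dyadic interval $I\subset[0,n)$ of length $w$ \textbf{regular} if
\[\sigma_j\le M_j^{-c_2}\qquad\text{for }j_0\le j\le J.\]
If $0<\gamma\le\gamma_0$ and $n$ is large, then all these intervals are regular with probability at least $1-n^{-\gamma}$.
\end{prop}

Note that the regularity of $I$ is determined by the past up to its left endpoint.

\begin{proof}
Fix $c\in(0,1/8000]$ and $p_*\in\{3.15,3.2\}$, and put $p_j=p_*-1/j$. Consider the assertion
\[(H_j)\qquad\sigma_j\le M_j^{-c}\quad\text{and}\quad\Lambda_{j+2}(p_{j+2})\le2C_1\log^4M_{j+2}.\]
Under the hypothesis of Lemma \ref{lem:recursion}, $(H_{j+1})$ implies $(H_j)$ for all $j\ge j_0(c)$. Indeed, \eqref{eq:r3} gives
\[\sigma_j\le CM_j^{-2c}+CM_j^{-1/4000}\log^4M_j\le M_j^{-c}.\]
In \eqref{eq:r2} with $p=p_{j+2}$ and $p'=p_{j+3}$, we have $b\ge1/(3(j+3)^2)$. Thus
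\[\Delta_{j+2}(p_{j+2})\le C\,2^{4j}\,2^{-c2^j/(3(j+3)^2)}\le1,\]
and \eqref{eq:r1} completes the implication.

First take $I=[0,n)$, $c=c_1:=1/8000$ and $p_*=3.2$. When $M_j\ge n$, we have $\sigma_j=\Delta_{j+2}=0$, so $(H_j)$ holds. By downward induction it holds for all $j\ge j_0(c_1)$. Set
\[Z=\#\{t<n:a(t)>M_J\}+\sum_W\|D_W\|_{3.15}^{3.15},\]
the sum being over the $(J+2)$-blocks of $[0,n)$. Use \eqref{eq:r2} once more, with $p=3.15$ and $p'=p_{J+3}$, for which $b\ge1/50$ when $n$ is large. We obtain $\E Z\le nM_J^{-2c_2}$, where $c_2=c_1/100$.

By Doob's inequality, outside an event of probability $n^{-\gamma}$,
\[\E[Z\mid\F_t]\le n^{1+\gamma}M_J^{-2c_2}\qquad\text{for all }t\le n.\]
Take $\gamma_0=c_2/32$, so that $n^{2\gamma}\le M_J^{c_2}$. Every dyadic interval $I\subset[0,n)$ of length $w$ then satisfies
\[\sigma_J+\Delta_{J+2}(3.15)\le n^{2\gamma}M_J^{-2c_2}\le M_J^{-c_2}.\]
Since $D_W$ is integer-valued, $\Delta_{J+2}(p)$ increases with $p$. By \eqref{eq:r1}, the interval $I$ satisfies $(H_J)$ with $c=c_2$ and $p_*=3.15$. For $j<J$ we have $M_{j+3}\le w$, so the downward induction applies to $I$ as well.
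\end{proof}

\section{Proof of the law of large numbers}

\begin{defi}
A \textbf{stationary solution} is a stationary sequence $(\omega_t,\zeta_t)_{t\in\Z}$ with the following properties, where $X_0=0$ and $X_{t+1}-X_t=\zeta_t$.
\begin{enumerate}
\item Each $\omega_t$ has the law specified in Section 2 and is independent of $(\omega_i,\zeta_i)_{i<t}$.
\item Almost surely, each site of the path has a first visit.
\item Equation \eqref{eq:rule} holds, with ranks computed from the entire past.
\end{enumerate}
\end{defi}

The invariant $\sigma$-algebra of a stationary sequence is contained, modulo null sets, in its remote past. Almost every ergodic component of a stationary solution is therefore a stationary solution.

In an ergodic solution, every rank has positive frequency. Indeed, Lemma \ref{lem:basic}(2) remains valid and provides a time of rank $m$. The first $m-1$ visits to the corresponding site have ranks $1,\dots,m-1$.

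\begin{prop}\label{pro:unique}
There is at most one law of a stationary solution, and it is ergodic.
\end{prop}

\begin{proof}
Given two solutions, couple them with the same sequence $\omega$, and conditionally independently given $\omega$. In each solution, the conditional law of the steps before $t$ depends only on $(\omega_i)_{i<t}$. Thus $(\omega,\zeta,\zeta')$ is stationary, and $\omega_t$ is independent of its past $\F_t$. We show that $\zeta=\zeta'$ almost surely. This proves uniqueness, and ergodicity follows by considering ergodic components.

As above, we may assume that the triple is ergodic. Constants in this proof may depend on its law. The paths $X$ and $X'$ share the simple random walk $S$. By the martingale invariance principle \cite{HH} and stationarity,
\[\bigl(X_{-\lfloor nt\rfloor},X'_{-\lfloor nt\rfloor}\bigr)/\sqrt n\ \Longrightarrow\ (B_t,B'_t).\]
Here $(B,B')$ is a Brownian motion in $\R^{2d}$. Both components are non-degenerate, and they have the same sum of coordinates.

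\emph{Step 1: the distant past is far away.} For every $R>0$,
\begin{equation}\label{eq:far}
\lim_{K\to\infty}\limsup_{n\to\infty}\P\bigl(|X_i|\le R\sqrt n\text{ for some }i<-Kn\bigr)=0.
\end{equation}
To see this, choose $\theta>0$ below the frequencies of all axes, and let $R'\ge R$. Time $0$ is $(n,\theta,R'\sqrt n)$-mixed with probability at least $1-R'^{-2}-o(1)$. Apply Lemma \ref{lem:return} and stationarity with $M=2^kKn$, $k\ge0$. The upper limit in $n$ is then at most $R'^{-2}+C\theta^{-1}(R'^2/K)^{1/6}$ for large $K$. Let $K$, and then $R'$, tend to infinity. The same holds for $X'$.

\emph{Step 2: both pasts can avoid a given region.} Let $\Gamma=\{x:|x|\le R,\ \sum_lx_l\ge1\}$. Let $A_n\in\F_0$ be the event that neither path visits $\sqrt n\,\Gamma$ before time $0$.

With positive probability, the common coordinate sum of $B$ and $B'$ reaches a prescribed large negative value before reaching $1$. Since $d\ge3$, each of them then has probability less than $1/3$ of ever hitting the ball of radius $R$. So $B$ and $B'$ both avoid $\Gamma$ forever with positive probability. Avoiding $\Gamma$ on $[0,K]$ is an open condition. Together with \eqref{eq:far}, this gives $\liminf_n\P(A_n)>0$ for every $R$.

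\emph{Step 3: points of increase force agreement.} For $k\in[n,2n]$, let $E_k$ be the intersection of the following events:
\begin{enumerate}
\item[(a)] $S_i<S_k$ for $0\le i<k$, $S_k\ge\sqrt n$, and $|X_k|,|X'_k|\le R\sqrt n/2$;
\item[(b)] $S_i\ge S_k$ and $|X_i-X_k|,|X'_i-X'_k|\le R\sqrt n/2$ for $k\le i\le4n$.
\end{enumerate}
The number of strict record times of $S$ in $[n,2n]$ with value at least $\sqrt n$ has mean at least $c\sqrt n$ and second moment at most $Cn$. It is independent of $\F_0$. Given $\F_0$, the probability that one of the paths leaves the ball of radius $R\sqrt n/2$ by time $2n$ is at most $16/R^2$. By Cauchy--Schwarz, the conditional expected number of $k$ satisfying (a) is at least $c\sqrt n$ when $R$ is large.

Given $\F_k$, let $\chi$ be the first time after $k$ at which $S$ falls below $S_k$. Then $\chi>4n$ with probability at least $c/\sqrt n$, and $\min(\chi,4n)-k$ has mean at most $C\sqrt n$. Apply Doob's inequality to the stopped paths. The probability that either moves by more than $R\sqrt n/2$ during $[k,\min(\chi,4n)]$ is at most $C/(R^2\sqrt n)$. Thus (b) has conditional probability at least $c/\sqrt n$ when $R$ is large.

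Fix such an $R$. For all large $n$ we have shown that
\[\sum_{k=n}^{2n}\P(A_n\cap E_k)\ge c.\]
On $A_n\cap E_k$, the sites occupied by either path during $[k,4n]$ lie in $\sqrt n\,\Gamma$ and have coordinate sum at least $S_k$. That path did not visit any of them before time $k$. Induction in \eqref{eq:rule} therefore gives $\zeta_i=\zeta'_i$ for $k\le i\le4n$.

\emph{Step 4: a second moment over scales.} For integers $x\ge1$, define
\begin{align*}
P_x&=\{S_i<S_{-x}\text{ for }-4x/3\le i<-x\}\cap\{S_i\ge S_{-x}\text{ for }-x\le i\le0\},\\
Q_x&=P_x\cap\{\zeta_i=\zeta'_i\text{ for }-x\le i\le0\}.
\end{align*}
Shifting Step 3 by $4n$ gives $\sum_{x=2n}^{3n}\P(Q_x)\ge c$. Hence $Z_N=\sum_{x=N}^{N^2}\one_{Q_x}$ has mean at least $c\log N$.

A simple random walk stays on one side of its starting point for $k$ steps with probability at most $C(k+1)^{-1/2}$. Thus $\P(P_x)\le C/x$. For $y=x+g>x$, the event $P_x\cap P_y$ imposes such a condition on four disjoint sets of increments: the $\lfloor y/3\rfloor$ before $-y$, the $\lfloor g/2\rfloor$ after $-y$, the $\lfloor\min(g/2,x/3)\rfloor$ before $-x$, and the $x$ after $-x$. Therefore
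\[\P(P_x\cap P_y)\le\frac{C}{\sqrt{y\,g\min(g,x)\,x}}\le
\begin{cases}C/(xg),&g\le x,\\ C/(xy),&g>x.\end{cases}\]
Summing gives $\E Z_N^2\le C\log^2N$, and so $\P(Z_N>0)\ge c$.

Letting $N\to\infty$, the steps agree at all times $i\le0$ with positive probability. By stationarity this event coincides almost surely with the invariant event $\{\zeta=\zeta'\}$. By ergodicity it has probability one.
\end{proof}

\begin{prop}\label{pro:frequency}
There are $\rho_1,\dots,\rho_m>0$ with the following property. Let $0<\gamma\le\gamma_0$ and $\varepsilon>0$, and let $n$ be a large power of two. With probability at least $1-2n^{-\gamma}$, every interval $I'\subset[0,n)$ of length at least $n^{1-\gamma/2}$ satisfies
\[\max_k\bigl|N_k(I')/|I'|-\rho_k\bigr|\le\varepsilon.\]
\end{prop}

\begin{proof}
Take a sequence $n\to\infty$ and, for each $n$, an interval $I$ of length $w$ with a history making it regular. Such sequences exist by Proposition \ref{pro:sparse}. Under $\P_I$, choose $t$ uniformly in $I$, independently of the walk. Let $\mathbb Q_n$ be the law of $(\omega_{t+i},X_{t+i+1}-X_{t+i})_{i\in\Z}$, completed arbitrarily at negative times. The alphabet is finite, so these laws have subsequential limits.

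Any limit $\mathbb Q$ is stationary and has property 1 of a stationary solution. For fixed $j\ge j_0$ and $M'>M_j$, regularity bounds by $M_j^{-c_2}$ the $\mathbb Q$-probability of each of the following cylinder events:
\begin{itemize}
\item $X_0$ is visited during $[-M',-M_j)$;
\item \eqref{eq:rule} fails at time $0$ when the rank is computed from the last $M_j$ steps.
\end{itemize}
Letting $M'$, and then $j$, tend to infinity gives properties 2 and 3. Thus a stationary solution exists. By Proposition \ref{pro:unique}, $\mathbb Q$ is its unique, ergodic law. Define $\rho_k=\mathbb Q(0\text{ has rank }k)>0$.

The rank of a time can be read from the axis of its step. For every fixed $\ell$,
\[\E_I\Bigl|\frac{N_k(I)}w-\rho_k\Bigr|\le\E_{\mathbb Q_n}\Bigl|\frac{N_k([0,\ell))}\ell-\rho_k\Bigr|+\frac{2\ell}w.\]
Let $n$, and then $\ell$, tend to infinity. By the ergodic theorem the left side tends to zero. The sequence was arbitrary, so the convergence is uniform over regular intervals and their histories.

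Call $I$ \emph{deviant} if it is regular and $|N_k(I)/w-\rho_k|>\varepsilon/4$ for some $k$. For large $n$, this has conditional probability at most $\varepsilon/4$ given the past up to the left endpoint of $I$. Apply Azuma's inequality and a union bound. Outside an event of probability $n^2\exp(-c\varepsilon^2n^{\gamma/2})$, every string of at least $n^{\gamma/2}/4$ consecutive dyadic intervals of length $w$ contains a proportion at most $\varepsilon/2$ of deviant ones. Each $I'$ is such a string together with at most $2w=o(|I'|)$ further times. Proposition \ref{pro:sparse} completes the proof.
\end{proof}

\noindent\emph{Proof of statements 1 and 2 of Theorem \ref{thm:main}.} Apply Proposition \ref{pro:frequency} to the intervals $[0,t)$ with $n/2\le t\le n$. The Borel--Cantelli lemma along powers of two gives statement 1. The martingale $X$ has bounded increments, and its predictable covariance at time $n$ is diagonal, with entries $N_k([0,n))/d_k$ on $K_k$. Statement 2 follows from the martingale invariance principle \cite{HH}.\qed

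\section{Proof of transience}

Fix $0<\gamma\le\gamma_0$, and let $n$ be a large power of two. Put
\[v=\lceil n^{1-\gamma/2}\rceil,\qquad r=n^{1/2-\gamma/8},\qquad R=n^{1/2-\gamma/16}.\]
Write $\|x\|^2=x\cdot\Sigma^{-1}x$ and $\Phi(x)=(\|x\|^2+r^2)^{-1/4}$. Since $d\ge3$, differentiation gives
\begin{equation}\label{eq:phi}
\operatorname{tr}(\Sigma\nabla^2\Phi)\le-\tfrac14\Phi^5,\qquad|\nabla^2\Phi|\le C\Phi^5,\qquad|\nabla^3\Phi|\le C\Phi^5/r.
\end{equation}

Let $\Omega_n$ be the event that, on every interval of length $v$ in $[0,n)$, all rank frequencies are within $\varepsilon$ of the $\rho_k$ and the walk stays within $\varepsilon r$ of its initial position. Proposition \ref{pro:frequency} and Azuma's inequality give $\P(\Omega_n^c)\le3n^{-\gamma}$ for large $n$.

\begin{lemm}\label{lem:drift}
If $\varepsilon$ is a sufficiently small constant and $n$ is large, then on $\Omega_n$ the total drift of $\Phi(X_t)$ over any subinterval of $[0,n)$ is at most $Cvr^{-5/2}$.
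\end{lemm}

\begin{proof}
Consider an interval of length $v$ on which the walk starts at $x$. Throughout it, \eqref{eq:phi} gives $|\delta_l^2\Phi(X_t)-\partial_l^2\Phi(x)|\le C\varepsilon\Phi(x)^5$. Also $|\sum_t\pi_l(t)-v\Sigma_{ll}|\le\varepsilon v$. The total drift is therefore at most $v(-\frac18+C\varepsilon)\Phi(x)^5\le0$. A general interval consists of such intervals and fewer than $v$ remaining times, each with drift at most $Cr^{-5/2}$.
\end{proof}

\noindent\emph{Proof of statement 3 of Theorem \ref{thm:main}.} Let $\chi$ be the first time at which $\|X\|\ge R$. Optional stopping of $|X_t|^2-t$ gives $\E\chi\le CR^2$, whence $\P(\chi>n/2)\le Cn^{-\gamma/8}$.

For $t\ge\chi$, let $\Psi_t$ be $\Phi(X_t)-\Phi(X_\chi)$ minus the drift accumulated on $[\chi,t)$. This martingale starts at zero, and its increments are bounded by $Cr^{-3/2}$. On $\Omega_n$, Lemma \ref{lem:drift} gives, for $\chi\le t\le n$,
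\[\Psi_t\ge\Phi(X_t)-\eta,\qquad\eta:=R^{-1/2}+Cvr^{-5/2}\le Cr^{-1/2}n^{-\gamma/32}.\]
Suppose that $\Omega_n$ holds, that $\chi\le n/2$, and that $\|X_t\|\le r$ for some $t\in[n/2,n]$. Then $\Psi$ reaches $r^{-1/2}/2$ before falling below $-\eta$. By optional stopping, the latter event has probability at most $C(\eta+r^{-3/2})r^{1/2}$. Consequently
\[\P\bigl(\|X_t\|\le n^{1/2-\gamma/8}\text{ for some }t\in[n/2,n]\bigr)\le Cn^{-\gamma/32}.\]
These probabilities are summable over powers of two. Since $\gamma$ can be arbitrarily small, the Borel--Cantelli lemma proves the statement.\qed

\section{Conclusion, open problems, and further developments}

The proof depends on one numerical inequality. First and second visits are comparable within the factor $25/4$ in \eqref{eq:pair2}. A factor $\lambda^2$ would give moments of every order $p<2\lambda/(\lambda-1)$ in Proposition \ref{pro:occupation}, and the runs require some $p>3$. The argument thus works for factors below $9$. Rules in which an axis is used several times before the next one becomes available may exceed this threshold, and are not covered here.

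The constants $\rho_k$ are characterised by the stationary solution, but we have no formula for them. It would be interesting to find their decay in $k$ for $M(1,\dots,1)$ in high dimension. Since Proposition \ref{pro:frequency} rests on compactness, the method also gives no rate in the invariance principle. A local limit theorem, with return probabilities of order $n^{-d/2}$ at even times, is a natural next question.

\end{document}
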